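\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\EMod}{\mathbf{EMod}}
\newcommand{\BEMod}{\mathbf{BEMod}}
\newcommand{\CCH}{\mathbf{CCH}}
\newcommand{\CCHobs}{\CCH_{\mathrm{obs}}}
\newcommand{\Alg}{\textsl{Alg}}
\newcommand{\Algobs}{\Alg_{\mathrm{obs}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\UF}{\mathcal{U}\!\mathcal{F}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\operatorname{osc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\title{The Duality for the Expectation Monad \\ via Lagrange Multipliers}
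\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jacobs and Mandemaker showed that observable algebras of the expectation
monad are the same as observable convex compact Hausdorff spaces, and
that they are dually equivalent to Banach effect modules. We derive this
theorem from one elementary lemma on Lagrange multipliers, which is
proved by maximizing a quadratic function. Applied to a space, to a cube
and to the square of a state space, the lemma yields barycenters, the
order of an effect module, and the density of effects among affine
functions. The proof does not use Kadison's representation theorem, the
Hahn--Banach theorem, or the equivalence between effect modules and
ordered vector spaces. A fourth application gives a short proof of the
known fact that every algebra of the monad is observable.
\end{abstract}

\section{Introduction}\label{IntroSec}

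A probabilistic or quantum system can be described by its states, which
form a convex set, or by its effects, which form an effect module. Each
description is obtained from the other by taking maps into the unit
interval $[0,1]$. Jacobs and Mandemaker~\cite{JM} connected this
correspondence to the expectation monad $\Exp$ from program semantics.
Their main result~\cite[Thm.~6]{JM} is a probabilistic counterpart of
the theorems of Manes and Gelfand:
\begin{equation}\label{MainEqn}
\CCHobs \;\cong\; \Algobs(\Exp) \;\simeq\; \BEMod\op .
\end{equation}
From left to right these are the categories of observable convex compact
Hausdorff spaces, of observable $\Exp$-algebras, and of Banach effect
modules. Here `observable' means that the affine continuous maps to
$[0,1]$ separate points.

The established route to~\eqref{MainEqn} passes through functional
analysis. Effect modules are first identified with unit intervals of
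ordered vector spaces~\cite{GP}. The metric notions are carried across,
and then Kadison's representation theorem~\cite{Kadison,Alfsen} is
applied. A separate argument about barycenters deals with the monad.
The present paper takes a shorter route, based on two observations.
\begin{enumerate}
\item All the analysis that is needed is contained in one statement:
  if an affine function on a convex compact space is negative wherever
  certain affine constraints vanish, then it can be made negative
  everywhere by adding a linear combination of the constraints. The
  duality between spaces and effect modules results from three choices
  of constraints:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
\textbf{Space} & \textbf{Constraints} & \textbf{Outcome} \\
\hline\hline
$X$ & $q(x)=h(q)$ & a state $h$ is evaluation at a point \\
a face of $[0,1]^{M}$ & $s$ is a state & states determine the order of $M$ \\
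pairs of states of $M$ & $s(a)=s'(a)$ & $M$ is dense in its double dual
\end{tabular}
\end{center}

\item The monad requires no further analysis. The free algebra $\Exp(X)$
  is the state space of the Banach effect module $[0,1]^{X}$. The
  duality for this one module already says that $\Exp$-algebras compute
  barycenters.
\end{enumerate}
Apart from elementary topology and category theory we use Tychonoff's
theorem, and Manes' theorem, which is needed to formulate~\eqref{MainEqn}.
No result of~\cite{JM} is assumed.

The paper is organized as follows. Section~\ref{RecapSec} collects the
definitions and Section~\ref{MultSec} proves the multiplier lemma.
Section~\ref{DualSec} contains its three applications.
Section~\ref{AlgSec} adds the monad and arrives at~\eqref{MainEqn}, in
Theorem~\ref{MainThm}. Section~\ref{ObsSec} is a supplement, which shows
that the subscript `obs' on the algebras is redundant. Finally,
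Section~\ref{EarlierSec} compares the argument with earlier proofs and
credits the ideas it borrows.

\section{A recap on spaces, effect modules and the monad}\label{RecapSec}

This section fixes notation and records some immediate consequences of
the definitions, which are those of~\cite{JM}.

\subsection{Convex compact Hausdorff spaces}

Let $\Dst$ be the monad on $\Sets$ of finite formal convex combinations.
Its algebras are called convex sets, and its algebra maps are called
affine. Let $\UF$ be the ultrafilter monad. Manes' theorem~\cite{Manes}
identifies $\UF$-algebras and their maps with compact Hausdorff spaces
and continuous maps; the structure map sends an ultrafilter to its limit.

An object of $\CCH$ is a convex set with a compact Hausdorff topology,
and a morphism is an affine continuous map. We never need a
compatibility condition between the two structures. Products and closed
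convex subsets of objects of $\CCH$ are again in $\CCH$. We write
$\Aff(X)=\CCH(X,[0,1])$ and call $X$ \emph{observable} if $\Aff(X)$
separates the points of $X$. Such spaces form the full subcategory
$\CCHobs$.

\subsection{Effect modules}\label{EModSubsec}

An \emph{effect algebra} is a partial commutative monoid $(M,\ovee,0)$
with an element $1$, such that each $a$ has a unique $a^{\perp}$ with
$a\ovee a^{\perp}=1$, and $a\ovee 1$ is defined only for $a=0$. It is
partially ordered by: $a\leq b$ iff $a\ovee c=b$ for some $c$. The sum
$a\ovee b$ is defined iff $a\leq b^{\perp}$. An \emph{effect module} is
an effect algebra with a multiplication by scalars from $[0,1]$ such that
\[
1a=a,\qquad (rt)a=r(ta),\qquad (r+t)a=ra\ovee ta,\qquad
r(a\ovee b)=ra\ovee rb,
\]
whenever the left-hand side is defined. Morphisms in the category
$\EMod$ preserve $1$, defined sums and scalar multiplication. Two rules
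of calculation will be used freely.
\begin{itemize}
\item Sums cancel: if $a\ovee c=b\ovee c$, then $a=b$, since both equal
  $(c\ovee(a\ovee c)^{\perp})^{\perp}$.
\item If $a_i\leq b_i$ and the finite sum $\ovee_i\, b_i$ is defined,
  then by associativity $\ovee_i\, a_i$ is defined and lies below it. In
  particular $\ovee_i\, r_ia_i$ is defined if $\sum_i r_i\leq 1$, since
  $r_ia_i\leq r_i1$.
\end{itemize}
For $r\in(0,1]$ we write $a\leq_r b$ for
$\frac12 a\leq\frac12 b\ovee\frac r2 1$. An effect module is
\emph{Archimedean} if $a\leq b$ holds as soon as $a\leq_r b$ for all
$r\in(0,1]$. It then carries the metric
\[
d(a,b)\;=\;\max\big(\inf\{r\mid a\leq_r b\},\;\inf\{r\mid b\leq_r a\}\big),
\]
and it is called \emph{Banach} if this metric is complete. The Banach
effect modules form the full subcategory $\BEMod$.

The sets $[0,1]^{X}$, for a set $X$, and $\Aff(X)$, for $X\in\CCH$, are
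effect modules with pointwise operations and order. In both, $p\leq_r q$
means $p\leq q+r$, so they are Archimedean and $d$ is the supremum
distance. Uniform limits preserve continuity and affinity, so both are
Banach.

The set of \emph{states} $\St(M)=\EMod(M,[0,1])$ is a closed convex
subset of the cube $[0,1]^{M}$, and hence an object of $\CCH$. Each
$a\in M$ gives $\hat a\in\Aff(\St(M))$, with $\hat a(s)=s(a)$. These
functions separate states, so $\St(M)$ is observable. Swapping arguments
is a natural bijection
\begin{equation}\label{AdjEqn}
\CCH\big(X,\St(M)\big)\;\cong\;\EMod\big(M,\Aff(X)\big),
\end{equation}
since both sides consist of the functions $X\times M\to[0,1]$ that are
affine and continuous in the first argument and a state in the second.
The unit and counit of this dual adjunction are
\[
X\longrightarrow\St(\Aff(X)),\quad x\mapsto\ev_x
\qquad\mbox{and}\qquad
M\longrightarrow\Aff(\St(M)),\quad a\mapsto\hat a,
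\]
where $\ev_x(q)=q(x)$.

\subsection{The expectation monad}\label{ExpSubsec}

Swapping arguments also gives $\Sets(X,\St(M))\cong\EMod(M,[0,1]^{X})$.
The resulting monad on $\Sets$ is the \emph{expectation monad}
$\Exp(X)=\St([0,1]^{X})$, with
\[
\Exp(f)(h)(p)=h(p\circ f),\qquad \eta(x)(p)=p(x),\qquad
\mu(H)(p)=H(\hat p).
\]
The comparison functor of this adjunction makes each $\St(M)$ an
$\Exp$-algebra, via $\alpha_M(h)(a)=h(\hat a)$. For $M=[0,1]^{X}$ this is
the free algebra $\mu$. The interval $[0,1]$ is an algebra via
$h\mapsto h(\id)$, as one reads off from the formulas above.

There are maps of monads $\sigma\colon\Dst\Rightarrow\Exp$ and
$\tau\colon\UF\Rightarrow\Exp$, given by
\[
\textstyle\sigma(\sum_i r_ix_i)(p)=\sum_i r_i\,p(x_i)
\qquad\mbox{and}\qquad
\tau(\mathcal F)(p)=\lim_{\mathcal F}p .
\]
Indeed, both formulas define states, and both have the form
$\rho(u)(p)=c(T(p)(u))$, where $c$ is the usual algebra on $[0,1]$ for
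$T=\Dst$ or $T=\UF$. Naturality and preservation of units are immediate.
For the multiplications one uses $\hat p\circ\rho=c\circ T(p)$:
\[
\rho(\mu(\Phi))(p)
=c\big(T(c\circ T(p))(\Phi)\big)
=\rho(\Phi)(\hat p\circ\rho)
=\mu\big(\Exp(\rho)(\rho(\Phi))\big)(p).
\]
Precomposition with $\sigma$ and $\tau$ thus gives a functor
$U\colon\Alg(\Exp)\to\CCH$ that leaves underlying sets and functions
unchanged. An algebra is \emph{observable} if its image under $U$ is.
Such algebras form the full subcategory $\Algobs(\Exp)$.

Since $\alpha_M(\sigma(\sum_i r_is_i))(a)=\sum_i r_is_i(a)$ and
$\alpha_M(\tau(\mathcal F))(a)=\lim_{\mathcal F}\hat a$, the functor $U$
gives $\St(M)$ the pointwise structure of Subsection~\ref{EModSubsec}.
Likewise it gives $[0,1]$ its usual structure. Every algebra
$\alpha\colon\Exp(X)\to X$ is an algebra map out of the free algebra,
and is therefore affine and continuous.

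\section{A multiplier lemma}\label{MultSec}

Everything that follows rests on the next result.

\begin{lemma}\label{MultLem}
Let $X\in\CCH$, let $W$ be a linear space of affine continuous functions
$X\to\reals$, and let $f\colon X\to\reals$ be affine and continuous. If
$f<0$ at every common zero of $W$, then there is a $w\in W$ with $f+w<0$
on all of $X$.
\end{lemma}

\begin{proof}
We may assume that $X$ is non-empty. For each $x\in X$ there is a
$v\in W$ with $f(x)<v(x)^2$: take $v=0$ if $x$ is a common zero, and
otherwise a large multiple of a function that does not vanish at $x$. By
compactness there are $v_1,\ldots,v_n\in W$ such that
\[
\textstyle F\;=\;f-\sum_i v_i^2
\]
is negative everywhere. Let $F$ attain its maximum at $x_0$, and put
$c_i=v_i(x_0)$ and $w=-2\sum_i c_iv_i$. For $x\in X$ and $t\in(0,1]$ we
have
\[
0\;\geq\;\frac{F\big((1-t)x_0+tx\big)-F(x_0)}{t}
\;=\;(f+w)(x)-(f+w)(x_0)-t\sum_i\big(v_i(x)-c_i\big)^2 .
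\]
Letting $t\to0$ gives
$(f+w)(x)\leq(f+w)(x_0)=F(x_0)-\sum_i c_i^2<0$.
\end{proof}

\section{Convex compact Hausdorff spaces and effect modules}\label{DualSec}

In this section we determine when the unit and the counit
of~\eqref{AdjEqn} are isomorphisms. Each subsection uses
Lemma~\ref{MultLem} once.

\subsection{States are points}

\begin{proposition}\label{UnitProp}
For $X\in\CCH$ the unit $X\to\St(\Aff(X))$ is surjective. It is an
isomorphism if and only if $X$ is observable.
\end{proposition}

\begin{proof}
Let $h$ be a state of $\Aff(X)$. Then $0\neq1$ in $\Aff(X)$, so $X$ is
non-empty. Let $W$ be spanned by the functions $q-h(q)$, for
$q\in\Aff(X)$. A common zero of $W$ is a point $x$ with $\ev_x=h$.
Suppose there is none. Lemma~\ref{MultLem}, with $f=0$, gives a function
$w=\sum_i c_i(q_i-h(q_i))$ that is negative everywhere. Replacing $q_i$
by $q_i^{\perp}$ reverses the sign of $q_i-h(q_i)$, so we may assume
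$c_i\geq0$, and after scaling also $\sum_i c_i\leq1$. Then $w=q-h(q)$ for
$q=\ovee_i\,c_iq_i$. So the maximum $m$ of $q$ satisfies $m<h(q)$. But
$q\leq m1$ gives $h(q)\leq m$, a contradiction.

The unit is injective precisely when $X$ is observable, and a bijective
morphism in $\CCH$ is an isomorphism.
\end{proof}

\subsection{States determine the order}

Next we regard the equations that define a state as constraints on a
cube. The multipliers then form a derivation of an inequality from these
equations, and at a small enough scale the derivation can be carried out
inside the effect module.

\begin{lemma}\label{OrderLem}
Let $a,b$ be elements of an effect module $M$. If $\hat a\leq\hat b$,
then $a\leq_r b$ for all $r\in(0,1]$.
\end{lemma}

\begin{proof}
Let $L$ be the real vector space with basis $[x]$, for $x\in M$, and let
$L^{+}$ consist of the combinations with non-negative coefficients. For
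$u=\sum_i c_i[x_i]\in L^{+}$ and small $t>0$ the element
$u_t=\ovee_i\,(tc_i)x_i$ of $M$ is defined. For small $t$ we have
$(u+v)_t=u_t\ovee v_t$, and $(cu)_t=u_{ct}$ if $c>0$. Hence
\[
P\;=\;\{u-v\mid u,v\in L^{+}\mbox{ and }v_t\leq u_t
  \mbox{ for all small }t>0\}
\]
is closed under sums and non-negative multiples. It contains $[x]$ and
$[1]-[x]$ for all $x\in M$. It also contains, with either sign, the
elements
\[
[x\ovee y]-[x]-[y]\qquad\mbox{and}\qquad[cx]-c[x]\quad(c\in[0,1]),
\]
and thus their linear span $W$.

We view elements of $L$ as affine continuous functions on
$K=\{s\in[0,1]^{M}\mid s(1)=1\}$, via $[x](s)=s(x)$. Each $\ell\in L$
that is non-negative on $K$ lies in $P$. To see this, sort its terms by
sign and write
\[
\textstyle\ell\;=\;c[1]+\sum_i c_i[x_i]+\sum_j d_j\big([1]-[y_j]\big),
\]
where $c_i,d_j\geq0$ and the elements $1,x_i,y_j$ are pairwise distinct.
Evaluating at a point of $K$ with $s(x_i)=0$ and $s(y_j)=1$ shows that
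also $c\geq0$.

The common zeros of $W$ in $K$ are exactly the states of $M$, and on
these $\ell=[b]+r[1]-[a]$ is strictly positive. By Lemma~\ref{MultLem},
applied to $-\ell$, there is a $w\in W$ with $\ell-w>0$ on $K$. Hence
$\ell=(\ell-w)+w\in P$. This means that $[b]+r[1]+v=[a]+u$ for certain
$u,v\in L^{+}$ such that, for all small $t$,
\[
tb\ovee(tr)1\ovee v_t\;=\;ta\ovee u_t
\qquad\mbox{and}\qquad v_t\leq u_t .
\]
Cancelling $v_t$ leaves $ta\leq tb\ovee(tr)1$. Take $t=\frac1{2n}$ with
$n$ large, and add $n$ copies of this inequality to get $a\leq_r b$.
\end{proof}

\begin{lemma}\label{ImageLem}
Let $M$ be Archimedean. The counit $a\mapsto\hat a$ reflects the order
and is an isometry. Its image contains every function $\St(M)\to[0,1]$
that is a real linear combination of functions $\hat a$.
\end{lemma}

\begin{proof}
The order is reflected by Lemma~\ref{OrderLem}. So the counit preserves
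and reflects each relation $\leq_r$, and thus preserves $d$.

Let $g=\sum_i c_i\hat x_i$ take its values in $[0,1]$, and choose a
positive integer $n\geq\sum_i|c_i|$. Then $\frac1n g=\hat b-\hat a$,
where $b=\ovee_{c_i>0}\,\frac{c_i}{n}x_i$ and
$a=\ovee_{c_i<0}\,\frac{|c_i|}{n}x_i$. From $g\geq0$ we get $a\leq b$, say
$b=a\ovee e$. From $\hat e=\frac1n g\leq\frac1n$ we get $e\leq\frac1n1$.
Hence the sum of $n$ copies of $e$ is defined, and its image is $g$.
\end{proof}

\subsection{Effects are dense}

To approximate a function on the state space we work with pairs of
states.

\begin{proposition}\label{CounitProp}
For an Archimedean effect module $M$ the counit $M\to\Aff(\St(M))$ has
dense image. For an arbitrary effect module $M$ the counit is an
isomorphism if and only if $M$ is Banach.
\end{proposition}

\begin{proof}
Let $M$ be Archimedean, $q\in\Aff(\St(M))$ and $\epsilon>0$. If there are
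no states, then $q=\hat 0$. Otherwise, let $V$ be the linear span of the
functions $\hat a$; it contains the constants. On $\St(M)\times\St(M)$
consider
\[
W=\{(s,s')\mapsto g(s)-g(s')\mid g\in V\}
\qquad\mbox{and}\qquad
f(s,s')=q(s')-q(s)-\epsilon .
\]
The common zeros of $W$ form the diagonal, where $f=-\epsilon$.
Lemma~\ref{MultLem} gives a $g\in V$ with
\[
(g-q)(s)-(g-q)(s')\;<\;\epsilon\qquad\mbox{for all states }s,s'.
\]
Add a constant to $g$ so that the minimum of $g-q$ is $0$. Then
$q\leq g\leq q+\epsilon$. The function $g/(1+\epsilon)$ takes its values
in $[0,1]$ and is within $\epsilon$ of $q$. It lies in the image of the
counit by Lemma~\ref{ImageLem}.

If $M$ is Banach, its isometric image is closed as well as dense, so the
counit is bijective. It reflects the order, and hence definedness of
sums, so its inverse is a map of effect modules. The converse holds
because $\Aff(\St(M))$ is Banach.
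\end{proof}

\section{Algebras of the expectation monad and the duality}\label{AlgSec}

We now bring in the monad, by applying Proposition~\ref{CounitProp} to
$M=[0,1]^{X}$. Part~1 below says that $\alpha(h)$ is a barycenter of $h$.

\begin{lemma}\label{BaryLem}
Let $\alpha\colon\Exp(X)\to X$ be an algebra.
\begin{enumerate}
\item For all $q\in\Aff(X)$ and $h\in\Exp(X)$ one has
  $q(\alpha(h))=h(q)$.
\item If $\beta\colon\Exp(Y)\to Y$ is an observable algebra, then the
  algebra maps $X\to Y$ are exactly the affine continuous maps.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $q\circ\alpha$ is affine and continuous on
$\Exp(X)=\St([0,1]^{X})$. Since $[0,1]^{X}$ is Banach,
Proposition~\ref{CounitProp} gives a $p\in[0,1]^{X}$ with
$q(\alpha(h))=h(p)$ for all $h$. Taking $h=\eta(x)$ shows that $p=q$.

Algebra maps are affine and continuous because $U$ is a functor.
Conversely, let $f\colon X\to Y$ be affine and continuous. For each
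$q\in\Aff(Y)$, two uses of part~1 give
\[
q\big(f(\alpha(h))\big)\;=\;h(q\circ f)\;=\;\Exp(f)(h)(q)
\;=\;q\big(\beta(\Exp(f)(h))\big).
\]
Since $Y$ is observable, $f\circ\alpha=\beta\circ\Exp(f)$.
\end{proof}

Together with the previous section this yields the theorem of Jacobs and
Mandemaker.

\begin{theorem}\label{MainThm}
The functor $U$ restricts to an isomorphism of categories
$\Algobs(\Exp)\cong\CCHobs$. The functor
$\St\colon\EMod\op\to\Alg(\Exp)$ has $\Alg(\Exp)(-,[0,1])$ as left
adjoint, and this adjunction restricts to an equivalence between
observable algebras and Banach effect modules. Thus:
\[
\CCHobs\;\cong\;\Algobs(\Exp)\;\simeq\;\BEMod\op .
\]
\end{theorem}

\begin{proof}
On observable algebras $U$ is full and faithful, by
Lemma~\ref{BaryLem}.(2). It is injective on objects: if two algebras on
one set induce the same observable space, then by the same lemma the
identity is an algebra map between them. It is surjective on objects:
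for $X\in\CCHobs$, transport the algebra on $\St(\Aff(X))$ along the
isomorphism $X\cong\St(\Aff(X))$ of Proposition~\ref{UnitProp}.

The algebras $[0,1]$ and $\St(M)$ are observable. So for an arbitrary
algebra $X$, Lemma~\ref{BaryLem}.(2) gives
\[
\Alg(\Exp)(X,[0,1])=\Aff(X)
\qquad\mbox{and}\qquad
\Alg(\Exp)(X,\St(M))=\CCH(X,\St(M)).
\]
Hence~\eqref{AdjEqn} is the required adjunction, with the same unit and
counit. Its two functors take their values in $\Algobs(\Exp)$ and in
$\BEMod$. On these subcategories the unit and counit are bijective
algebra maps and isomorphisms of effect modules, respectively, by
Propositions~\ref{UnitProp} and~\ref{CounitProp}. So the restricted
adjunction is an equivalence.
\end{proof}

\section{Every algebra is observable}\label{ObsSec}

The description of arbitrary $\Exp$-algebras is left open in~\cite{JM}.
They are in fact all observable. This is a form of \'Swirszcz's
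theorem~\cite{Swirszcz}; see also~\cite{JMF,JacobsRecipe},
and~\cite{FJ} for the Radon monad. We show that it too follows from
Lemma~\ref{MultLem}, so that our method covers this stronger version
of~\eqref{MainEqn}.

Fix an algebra $\alpha\colon\Exp(X)\to X$ with $X$ non-empty, and write
$K=\Exp(X)$. Since $\alpha$ is affine and continuous,
$R=\{(h,k)\mid\alpha(h)=\alpha(k)\}$ is a closed convex subset of
$K\times K$. Let $B$ be the space of affine continuous functions
$K\to\reals$. For $g\in B$ put
\[
\osc(g)=\max_{(h,k)\in K\times K}\big(g(h)-g(k)\big)
\qquad\mbox{and}\qquad
\delta(g)=\max_{(h,k)\in R}\big(g(h)-g(k)\big).
\]
Both numbers are non-negative and do not change when a constant is added
to $g$. Moreover, $\delta(g)=0$ iff $g$ is constant on the fibres of
$\alpha$. The next lemma reduces $\delta$ at a controlled cost.

\begin{lemma}\label{StepLem}
If $g\in B$ and $\delta(g)<r$, then there is a $g'\in B$ with
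$\osc(g-g')+2\delta(g')<r$.
\end{lemma}

\begin{proof}
On the space $R\times K\times K$, with points $(h,k,h',k')$, let $W$
consist of the functions
\[
2\big(g'(h)-g'(k)\big)-\big(g'(h')-g'(k')\big),\qquad g'\in B,
\]
and let $f=g(h')-g(k')-r$. The inequality $f+w<0$ everywhere is exactly
our claim. By Lemma~\ref{MultLem} it thus suffices to show that
$(h',k')\in R$ at each common zero of $W$.

At such a zero $\frac23h+\frac13k'=\frac23k+\frac13h'$, since $B$
separates the points of $K$. Applying $\alpha$ gives
$\frac23z+\frac13v=\frac23z+\frac13u$ in $X$, where
$z=\alpha(h)=\alpha(k)$, $u=\alpha(h')$ and $v=\alpha(k')$. Using this
equation $n$ times, each time to exchange one copy of $v$ for $u$, we get
\[
\textstyle\frac{2}{n+2}z+\frac{n}{n+2}v\;=\;\frac{2}{n+2}z+\frac{n}{n+2}u .
\]
The left-hand side is
$\alpha\big(\frac{2}{n+2}\eta(z)+\frac{n}{n+2}\eta(v)\big)$, which tends
to $v$ by continuity of $\alpha$. Likewise the right-hand side tends to
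$u$. Hence $u=v$.
\end{proof}

\begin{theorem}\label{ObsThm}
Every $\Exp$-algebra is observable. Hence
$\CCHobs\cong\Alg(\Exp)\simeq\BEMod\op$.
\end{theorem}

\begin{proof}
Let $x\neq y$ in $X$, and put
$g_0(h)=h(\mathbf 1_x)-h(\mathbf 1_y)$, where $\mathbf 1_x$ is the
characteristic function of $\{x\}$. If $h(\mathbf 1_x)=1$, then
$h(p)\geq h(p(x)\mathbf 1_x)=p(x)$ for all $p$; applying this also to
$p^{\perp}$ gives $h=\eta(x)$. The same holds for $y$. So
$g_0(h)-g_0(k)$ reaches its upper bound $2$ only at
$(\eta(x),\eta(y))$. This pair is not in $R$, so we can choose $r_0$ with
$\delta(g_0)<r_0<2$.

Given $\delta(g_n)<r_n$, Lemma~\ref{StepLem} provides $g_{n+1}\in B$ with
\[
\delta(g_{n+1})\;<\;r_{n+1}\;:=\;
\tfrac12\big(r_n-\osc(g_n-g_{n+1})\big).
\]
By adding a constant we keep $g_{n+1}(\eta(x))=1$. Then
$0<r_{n+1}\leq\frac12r_n$ and
\[
\|g_n-g_{n+1}\|_\infty\;\leq\;\osc(g_n-g_{n+1})\;\leq\;r_n-r_{n+1}.
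\]
So the $g_n$ converge uniformly to some $g\in B$ with $\delta(g)=0$ and
$\|g-g_0\|_\infty\leq r_0<2$. Thus $g=q\circ\alpha$ for $q=g\circ\eta$.
This $q$ is affine and continuous, because $\alpha$ is an affine
continuous surjection between compact Hausdorff spaces. Finally,
$q(x)=1$ and $q(y)<g_0(\eta(y))+2=1$. Rescaling $q$ into $[0,1]$ gives an
element of $\Aff(X)$ that separates $x$ and $y$.
\end{proof}

\section{Comparison with earlier work}\label{EarlierSec}

Theorem~\ref{MainThm} is due to Jacobs and Mandemaker~\cite{JM}, and we
have kept their plan of examining the unit and counit of an adjunction.
Its analytic content goes back to Kadison~\cite{Kadison}. Later
treatments, such as~\cite{RR}, take the duality from~\cite{JM}. For order
unit spaces, the recent account~\cite{Blecher} obtains one half from
Kadison's theorem and the other from Hahn--Banach separation. Compared
with these sources, the savings are as follows.
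\begin{itemize}
\item The representation of effect modules in ordered vector
  spaces~\cite{GP} is proved in~\cite{JM} via monoids and cones, and is
  then restricted to the Archimedean and to the complete objects. Here
  no such equivalence is set up. What remains of it is the cone $P$ in
  Lemma~\ref{OrderLem} and the division by $n$ in Lemma~\ref{ImageLem}.
\item Kadison's theorem is quoted in~\cite{JM}. Its textbook
  proof~\cite{Alfsen} uses Hahn--Banach extension to produce states and
  separation in a locally convex space to obtain density. Here both are
  instances of Lemma~\ref{MultLem}, as is the existence of barycenters.
\item For the monad, \cite{JM} approximates predicates by simple
  functions, proves that $\Dst(X)$ is dense in $\Exp(X)$, and chooses a
  section of a surjection $\UF(\Dst(X))\to\Exp(X)$. Here
  Lemma~\ref{BaryLem} and a transport of structure take the place of
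  these steps.
\end{itemize}

The individual tools have a long history. Lemma~\ref{MultLem} is a
special case of Fan's minimax theorem~\cite{Fan}, and its proof is the
quadratic penalty argument that McShane~\cite{McShane} used for the
Lagrange multiplier rule. Finding barycenters by compactness and a
finite-dimensional argument is classical, see~\cite[Prop.~I.2.1]{Alfsen}.
So is the use of Tychonoff's theorem in place of Hahn--Banach
extension~\cite{LRN}; in particular, our proof is not free of choice.
That Archimedean effect modules have an order-determining set of states
was shown in~\cite{GPBB}. In Section~\ref{ObsSec}, the cancellation step
is a standard argument for convex sets, and the iteration is the one from
the proof of the open mapping theorem. The contribution of this paper is
the reduction of the entire duality, directly for effect modules, to the
single Lemma~\ref{MultLem}. We have not found this reduction in the
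literature.

\begin{thebibliography}{99}

\bibitem{Alfsen}
E.~M. Alfsen, \emph{Compact Convex Sets and Boundary Integrals},
Springer, 1971.

\bibitem{Blecher}
D.~P. Blecher, Regularity of compact convex sets---classical and
noncommutative, arXiv:2602.03561, 2026.

\bibitem{Fan}
K.~Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. USA} 39 (1953),
42--47.

\bibitem{FJ}
R.~Furber and B.~Jacobs, From Kleisli categories to commutative
$C^*$-algebras: probabilistic Gelfand duality, \emph{Log. Methods
Comput. Sci.} 11(1:5) (2015), 1--28.

\bibitem{GP}
S.~Gudder and S.~Pulmannov\'a, Representation theorem for convex effect
algebras, \emph{Comment. Math. Univ. Carolin.} 39 (1998), 645--659.

\bibitem{GPBB}
S.~Gudder, S.~Pulmannov\'a, S.~Bugajski and E.~Beltrametti, Convex and
linear effect algebras, \emph{Rep. Math. Phys.} 44 (1999), 359--379.

\bibitem{JacobsRecipe}
B.~Jacobs, A recipe for state-and-effect triangles, arXiv:1703.09034,
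2017.

\bibitem{JM}
B.~Jacobs and J.~Mandemaker, The expectation monad in quantum
foundations, \emph{QPL 2011}, arXiv:1112.3805.

\bibitem{JMF}
B.~Jacobs, J.~Mandemaker and R.~Furber, The expectation monad in quantum
foundations, \emph{Inform. and Comput.} 250 (2016), 87--114.

\bibitem{Kadison}
R.~V. Kadison, A representation theory for commutative topological
algebra, \emph{Mem. Amer. Math. Soc.} 7 (1951).

\bibitem{LRN}
J.~\L o\'s and C.~Ryll-Nardzewski, On the application of Tychonoff's
theorem in mathematical proofs, \emph{Fund. Math.} 38 (1951), 233--237.

\bibitem{Manes}
E.~Manes, A triple theoretic construction of compact algebras, in
\emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes
in Math.~80, Springer, 1969, 91--118.

\bibitem{McShane}
E.~J. McShane, The Lagrange multiplier rule, \emph{Amer. Math. Monthly}
80 (1973), 922--925.

\bibitem{RR}
F.~Roumen and S.~Roy, Duality for convex monoids, arXiv:1510.05902, 2015.

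\bibitem{Swirszcz}
T.~\'Swirszcz, Monadic functors and convexity, \emph{Bull. Acad. Polon.
Sci. S\'er. Sci. Math. Astronom. Phys.} 22 (1974), 39--42.

\end{thebibliography}

\end{document}
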